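\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\div}{\operatorname{div}}

\title{Counting translation-dilation orbits in arithmetic progressions}
\author{Claude}
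\date{Autonomous unpublished manuscript}
\subjclass{Primary 14G05; Secondary 11D45, 11G50, 14M27}
\keywords{Manin's conjecture, equivariant compactifications, $p$-adic balls, arithmetic progressions}

\begin{document}

\begin{abstract}
We give a short proof of Wang's theorem that Manin's conjecture holds, with a logarithmic saving, for split smooth equivariant compactifications of the $ax+b$ group over $\QQ$.
Spectral theory and exponential sums are replaced by the trivial estimate for a sum over an arithmetic progression.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Manin's conjecture \cite{FMT89}, as refined by Peyre \cite{Pey95}, predicts the number of rational points of bounded height on a variety with sufficiently positive anticanonical class.
For equivariant compactifications of tori and of vector groups, it was proved by Poisson summation \cite{BT98,CLT02}.
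A non-abelian group acting on one side only is much harder to exploit.
This paper treats the smallest such group, and shows that for it an elementary count is enough.

Let $G$ be the $ax+b$ group over $\QQ$, with coordinates $(a,b)\in \mathbb{G}_m\times\mathbb{A}^1$ and law
\[
(a,b)(a',b')=(aa',\,b+ab').
\]
Let $X$ be a smooth projective surface over $\QQ$ that contains $G$ as a dense open set, and suppose that right translation extends to an action of $G$ on $X$.
Put $r=\operatorname{rank}\Pic(X)$.
We assume throughout that $X$ is \emph{split}, meaning that $\Pic(X)=\Pic(X_{\Qbar})$.

\begin{theorem}
\label{thm:main}
Let $\mathsf{H}$ be the height given by a smooth adelic metric on $K_X^{-1}$ \textup{(\S\ref{sec:heights})}, and let $\mathcal{A}_{X,\mathsf{H}}>0$ be Peyre's constant \eqref{eq:peyre}.
For all $w\in C_c^\infty(\RR)$ and $B\ge 2$,
\begin{equation}
\label{eq:smooth}
\sum_{g\in G(\QQ)} w\Bigl(\frac{\mathsf{H}(g)}{B}\Bigr)
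= B(\log B)^{r-1}\Bigl(\mathcal{A}_{X,\mathsf{H}}\int_0^\infty w(t)\,dt
+O_{X,\mathsf{H},w}\Bigl(\frac{1}{\log B}\Bigr)\Bigr).
\end{equation}
Consequently, as $B\to\infty$,
\begin{equation}
\label{eq:sharp}
\#\{g\in G(\QQ):\mathsf{H}(g)\le B\}\sim \mathcal{A}_{X,\mathsf{H}}\,B(\log B)^{r-1}.
\end{equation}
\end{theorem}

\begin{remark}
This theorem is due to Wang \cite[Theorem~1.1]{Wan25}.
He assumes that $X$ is \emph{strictly split}, which is splitness together with a condition on a resolution of the boundary; we have no use for the extra condition.
His \emph{standard Weil heights} are among the heights allowed above, as we check in \S\ref{sec:heights}.
\end{remark}

The first results of this kind were obtained by Tanimoto and Tschinkel \cite[Theorem~5.1]{TT12}, from the spectral expansion of the height zeta function on $G(\QQ)\backslash G(\mathbf{A}_\QQ)$, under restrictions on the divisors of $a$ and $b$.
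Wang removed the restrictions.
To do so he extracted leading terms from oscillatory $p$-adic integrals, proved local constancy results by a $p$-adic Hartogs argument, and found cancellation in the resulting multiple Dirichlet series using additive reciprocity, Weyl differencing and Gauss sums.

Recently Takloo-Bighash, Tanimoto and Tschinkel \cite[Theorem~1]{TBTT26} proved the analogue of \eqref{eq:sharp} for all connected solvable groups over all number fields, assuming for groups such as $G$ that the boundary has strict normal crossings.
Their argument, which occupies Parts~I and~II of that paper, expands in characters of the unipotent radical and shows that averaging over primes contracts an $L^2$ norm.
Their theorem is far more general in scope, but it is stated without an error term and so does not contain \eqref{eq:smooth}.

The proof given here uses no additive characters, and its main error term is bounded by a sum of positive terms.
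To describe it, let $D_j$ ($j\in J$) be the irreducible components of $D=X\setminus G$, let $\sigma=a\partial_a\wedge a\partial_b$, and write
\begin{equation}
\label{eq:divisors}
\div(a)=\sum_{j\in J}u_jD_j,\qquad \div(\sigma)=\sum_{j\in J}\rho_jD_j.
\end{equation}
Every $\rho_j$ is at least $1$.
In \S\ref{sec:geometry} we show that, with a single exception, some $\rho_j$ is larger.

\begin{proposition}
\label{prop:exception}
If $\rho_j=1$ for all $j\in J$, then $X\cong\PP^1\times\PP^1$ over $\QQ$.
\end{proposition}

On $\PP^1\times\PP^1$ we can change the embedding of $G$, so we may suppose that some $\rho_j\ge2$.
Now fix $a\in\QQ^\times$, and prescribe the local height of $(a,b)$ at every prime $p$.
This confines $b$ to a compact open set in each $\QQ_p$, whose indicator function is a signed sum of indicators of balls.
A choice of one ball at each prime confines $b\in\QQ$ to an arithmetic progression, on which we replace the sum by an integral.
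The total error is proportional to the number of progressions used.

If we used only balls of radius $|a|_p$, the error would be as large as the main term.
However, the set of $b$ for which $(a,b)$ meets $D_j$ transversally modulo $p$ consists of about $p^{\rho_j-1}$ such balls.
It is also defined by boundedly many polynomial inequalities in one variable, and is therefore a signed sum of $O(1)$ balls of \emph{various} radii.
So a divisor with $\rho_j\ge2$ contributes a factor $\log B$ to the main term and only a bounded factor to the error.
This is the saving in \eqref{eq:smooth}.

Several ingredients have precedents.
Summing one variable over progressions, and bounding the error by the number of terms in an inclusion--exclusion, is the usual first step on a universal torsor.
Derenthal \cite[\S2 and \S8]{Der09} does this for a quartic del Pezzo surface that compactifies $G$, and Lemmas~\ref{lem:complexity} and~\ref{lem:progressions} can be read as a form of that step which needs no equations.
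Lemma~\ref{lem:progressions} is an inequality of Koksma type; see \cite{PS22} for such inequalities over one local field.
The main term, a sum over $a$ of an integral over $b$, is the one found in \cite{TT12,Wan25,TBTT26}.
The local facts used to evaluate it are standard in substance \cite{CLT02,CLT10}, and as in \cite{TBTT26} we split off one sum over integers for each boundary divisor.

No result of \cite{Wan25} or \cite{TBTT26} is used below.
Beyond basic theory, we quote only the description of the effective cone, the Lang--Weil estimate for curves, and two textbook facts about birational maps of surfaces.

\subsection{Conventions}

The letter $v$ denotes a place of $\QQ$, and $p$ a prime.
We use Lebesgue measure on $\RR$, the Haar measure on $\QQ_p$ with $\vol(\ZZ_p)=1$, and the measure $d^\times a=(1-p^{-1})^{-1}|a|_p^{-1}\,da$ on $\QQ_p^\times$.
A \emph{ball} in $\QQ_p$ is a set $b+p^k\ZZ_p$ with $k\in\ZZ$.
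On a $p$-adic manifold, \emph{smooth} means locally constant.
Implied constants may depend on $X$, the metric, the weight $w$, and auxiliary choices made in terms of these, but never on $v$, $a$ or $B$.

\section{Background}

\subsection{Geometry}

The vector fields $a\partial_a$ and $a\partial_b$ generate the action of $G$, so they extend to $X$.
They are independent at a point exactly when the orbit of that point is open.
Thus $\sigma$ is a global section of $K_X^{-1}$ with zero set $D$.
In particular $D$ is a curve and $\rho_j\ge1$ (cf.\ \cite[Theorem~2.7]{HT99}).

The variety $G_{\Qbar}$ has trivial Picard group, and its units are the functions $ca^k$.
Hence $\Pic(X_{\Qbar})$ is generated by the geometric components of $D$, with $\div(a)$ as the only relation.
Two conjugate components are linearly equivalent, since $X$ is split, and they have the same multiplicity in $\div(a)$; so they coincide.
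Thus each $D_j$ is geometrically irreducible, and
\[
\Pic(X)=\ZZ^J/\ZZ\,(u_j)_{j\in J},\qquad |J|=r+1.
\]
Since $a$ has a zero and a pole, we may take $J=\{1,\dots,r+1\}$ with $u_1>0>u_2$.
Also,
\begin{equation}
\label{eq:gcd}
\gcd(u_1,\dots,u_{r+1})=1,
\end{equation}
because $\div(a)$ pulls back to $(0)-(\infty)$ under the morphism $\PP^1\to X$ extending $t\mapsto(t,0)$.
We put
\[
e_j=(u_j,\rho_j)\in\RR^2.
\]

\subsection{Heights}
\label{sec:heights}

A \emph{smooth adelic metric} on $K_X^{-1}$ is a family of smooth metrics $\|\cdot\|_v$ over the manifolds $X(\QQ_v)$, all but finitely many of which come from one integral model.
Its height is $\mathsf{H}(x)=\prod_v\|s\|_v^{-1}$, where $s$ is any nonzero rational vector in the fiber at $x\in X(\QQ)$.
On $G(\QQ)$ we therefore have
\[
\mathsf{H}=\prod_vH_v,\qquad\text{where } H_v(g)=\|\sigma(g)\|_v^{-1}\text{ for } g\in G(\QQ_v).
\]
Since $X(\QQ_v)$ is compact and $\sigma$ vanishes exactly on $D$, each set $\{g\in G(\QQ_v):H_v(g)\le T\}$ is compact.
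We record the sizes of $a$ and $H_v$ together by
\[
\ell_v(a,b)=\bigl(-\log|a|_v,\ \log H_v(a,b)\bigr)\in\RR^2.
\]

A standard Weil height \cite[Definition~2.4]{Wan25} is a function $(\mathscr{H}\circ f_1/\mathscr{H}\circ f_2)^{1/k}\prod_v\Delta_v$.
Here $f_1,f_2$ are morphisms from $X$ to projective spaces with $f_1^*\mathcal{O}(1)\cong f_2^*\mathcal{O}(1)\otimes K_X^{-k}$, the height $\mathscr{H}$ is the Euclidean one, and the $\Delta_v$ are smooth positive functions on $X(\QQ_v)$, almost all equal to $1$.
Pull back the usual metrics on $\mathcal{O}(1)$, take the $k$th root of their quotient, and divide by $\Delta_v$.
The result is a smooth adelic metric on $K_X^{-1}$ with the given height.

Choose a divisor $A=\sum_j n_jD_j$ such that $A$ and $A+\div(\sigma)$ are very ample.
Let $(Q_i)$ and $(P_i)$ be bases of their respective spaces of sections, viewed inside $\QQ[a^{\pm1},b]$.
Fix a finite set $S$ of primes so large that the following hold over $\ZZ[1/S]$.
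\begin{enumerate}
\item The surface $X$, its open set $G$, and the action extend to a smooth projective model $\mathscr{X}$, which defines $\|\cdot\|_p$ for all $p\notin S$.
\item The boundary of $\mathscr{X}$ is the union of the closures $\mathscr{D}_j$ of the $D_j$, and their fibers at each $p\notin S$ are distinct geometrically integral curves.
\item The identities \eqref{eq:divisors} hold on $\mathscr{X}$, and the families $(Q_i)$ and $(P_i)$ generate the sheaves $\mathcal{O}(\sum_jn_j\mathscr{D}_j)$ and $\mathcal{O}(\sum_j(n_j+\rho_j)\mathscr{D}_j)$.
\end{enumerate}
For $p\notin S$ and $g\in G(\QQ_p)\subset\mathscr{X}(\ZZ_p)$, let $k_j(g)\ge0$ be the valuation at $g$ of a local equation of $\mathscr{D}_j$.
Then
\begin{gather}
\ell_p(g)=\sum_jk_j(g)\,e_j\log p,
\label{eq:contact}\\
\max_i|Q_i(g)|_p=p^{\sum_jn_jk_j(g)},\qquad
\max_i|P_i(g)|_p=H_p(g)\max_i|Q_i(g)|_p.
\label{eq:PQ}
\end{gather}
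In particular, $H_p(g)=1$ if and only if $g\in\ZZ_p^\times\times\ZZ_p$.

\begin{lemma}[Cf.\ \cite{CLT02}]
\label{lem:invariance}
There is an integer $N\ge1$, whose set of prime factors is $S$, such that for every $p$ we have
\begin{equation}
\label{eq:invariance}
H_p(aa',b+ab')=H_p(a,b)\qquad\text{for } a'\in\ZZ_p^\times\cap(1+N\ZZ_p),\ b'\in N\ZZ_p.
\end{equation}
The functions $a\partial_b\log H_\infty$ and $(a\partial_a)^k\log H_\infty$, for each $k\ge1$, are bounded on $G(\RR)$.
\end{lemma}

\begin{proof}
An element $g=(a',b')\in G(\QQ_v)$ maps the fiber of $K_X^{-1}$ at $x\in X(\QQ_v)$ isomorphically onto the fiber at $xg$, and sends $\sigma(x)$ to $\sigma(xg)/a'$.
The norm of this isomorphism is smooth in $(x,g)$.
Hence $H_v(xg)/H_v(x)$ extends to a smooth positive function on $X(\QQ_v)\times G(\QQ_v)$, equal to $1$ when $g$ is the identity.

Now use the compactness of $X(\QQ_v)$.
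If $v=\infty$, the derivatives in $g$ of the logarithm of this function, taken at the identity, are bounded in $x$.
If $v=p$, the function equals $1$ for all $x$ and all $g$ in a neighborhood of the identity.
If $p\notin S$, it equals $1$ for all $g\in\ZZ_p^\times\times\ZZ_p$, since such $g$ act by automorphisms of $\mathscr{X}_{\ZZ_p}$.
\end{proof}

\subsection{Peyre's constant}

The local Tamagawa measure on $X(\QQ_v)$ is given in any local coordinates by $d\tau_v=\|\partial_{x_1}\wedge\partial_{x_2}\|_v\,dx_1\,dx_2$.
It gives no mass to $D(\QQ_v)$, and on $G(\QQ_v)$ it is
\begin{equation}
\label{eq:tamagawa}
d\tau_v=\frac{da\,db}{|a|_v^2\,H_v(a,b)}.
\end{equation}
For a split rational surface, Peyre's constant \cite{Pey95} is
\begin{equation}
\label{eq:peyre}
\mathcal{A}_{X,\mathsf{H}}=\frac{\alpha(X)}{(r-1)!}\,\tau_\infty(X(\RR))\prod_p(1-p^{-1})^r\,\tau_p(X(\QQ_p)).
\end{equation}
Here $\alpha(X)$ is the integral of $e^{-\langle -K_X,t\rangle}$ over the dual of the effective cone, for the measure that gives covolume $1$ to the lattice dual to $\Pic(X)$.

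The effective cone of $X$ is spanned by the $D_j$ \cite[Proposition~1.1]{TT12}.
The dual lattice is $\{t\in\ZZ^J:\sum_ju_jt_j=0\}$, and by \eqref{eq:gcd} its projection to the last $r$ coordinates has index $u_1$ in $\ZZ^r$.
Therefore
\begin{equation}
\label{eq:alpha}
\alpha(X)=\frac1{u_1}\int_{t\in\RR_{\ge0}^J:\ \sum_ju_jt_j=0}e^{-\sum_j\rho_jt_j}\,dt_2\cdots dt_{r+1}.
\end{equation}
This is positive because $u_1>0>u_2$.
The product in \eqref{eq:peyre} converges absolutely (as Lemma~\ref{lem:local} will confirm), so $\mathcal{A}_{X,\mathsf{H}}>0$.

The next bound lets us ignore the singularities of $D$.

\begin{lemma}
\label{lem:moment}
For small enough $\delta>0$, we have $\int_{G(\QQ_v)}e^{4\delta|\ell_v|}\,d\tau_v\ll1$ uniformly in $v$.
\end{lemma}

\begin{proof}
Let $M=\max_j|u_j|$.
The sections $\sigma$ and $a^{\pm1}\sigma^M$ are regular on $\mathscr{X}$, so $H_v\gg1$ and $|a|_v^{\pm1}\ll H_v^M$.
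Thus $e^{|\ell_v|}\ll H_v^{M+1}$.
It now suffices to show that $\tau_v(X(\QQ_v))\ll1$, and that for some $\eta>0$ we have $\tau_v\{H_v\ge T\}\ll T^{-\eta}$ for all $T\ge1$.

Cover $X$ by finitely many affine open sets $U$ with \'etale maps $(x_1,x_2)\colon U\to\mathbb{A}^2$, and write $\sigma=f\,\partial_{x_1}\wedge\partial_{x_2}$ on $U$.
As $f$ is nonzero and algebraic over $\QQ(x_1,x_2)$, it divides in $\mathcal{O}(U)$ some nonconstant $F\in\QQ[x_1,x_2]$.
After a linear change of coordinates and a scaling, $F$ is monic in $x_2$, of degree $d\ge1$ say.
The space $X(\QQ_v)$ is covered by compact subsets of the $U(\QQ_v)$, one for each $U$, and on these
\[
|x_1|_v,\ |x_2|_v\ll1,\qquad |F|_v\ll|f|_v\ll H_v^{-1},\qquad d\tau_v\ll dx_1\,dx_2.
\]
For almost all $p$ we can take the sets of $\ZZ_p$-points of fixed models of the $U$, with implied constants $1$.
So these bounds are uniform in $v$.

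For fixed $x_1$, the inequality $|F|_v\le\epsilon$ puts $x_2$ within $\epsilon^{1/d}$ of one of $d$ roots, and hence in a set of measure at most $2d\epsilon^{1/d}$.
Since the fibers of $(x_1,x_2)$ have bounded cardinality, both claims follow.
\end{proof}

We fix such a $\delta$, small enough that also $\delta|e_j|\le1/4$ for all $j$.

\subsection{Euler products of measures}

The following real-variable statement takes the place of the $\mathcal{X}$-function theory of \cite[\S3]{CLT01} used in \cite{TT12,Wan25}.
We will apply it to both the main term and the error term.

Write $z=(x,y)\in\RR^2$, and let $[z]$ be the unit mass at $z$.
Products of measures on $\RR^2$ will always mean convolutions.
Let $\mathcal{M}$ be the Banach algebra of complex measures with
\[
\|\mu\|=\int e^{\delta|z|}\,d|\mu|(z)<\infty.
\]
Let $\mathcal{F}$ be the space of smooth functions on $\RR^2$ whose partial derivatives of each order $\ge0$ are $O(e^{-\delta|z|})$.
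Then $\mathcal{M}*\mathcal{F}\subset\mathcal{F}$.

Infinite products are taken in the larger Banach algebra $\mathcal{M}^+$ with norm $\int e^{-\delta y}\,d|\mu|$.
This algebra acts continuously on the space of functions that are $O(e^{\delta y})$, which contains $\mathcal{F}$.
All the rearrangements below take place in that setting.

\begin{proposition}
\label{prop:euler}
Let $I\subset J$, and let $\psi_j$ \textup{(}$j\in I$\textup{)} be Dirichlet characters modulo $N$.
Suppose that the measures $\mu_p\in\mathcal{M}$ satisfy
\begin{equation}
\label{eq:euler-hyp}
\Bigl\|\mu_p-[0]-\sum_{j\in I}\frac{\psi_j(p)}{p}[e_j\log p]\Bigr\|\ll p^{-5/4}.
\end{equation}
Then $\mu=\prod_p\mu_p$ converges in $\mathcal{M}^+$, and for $\Phi\in\mathcal{F}$ and $L\ge\log2$ we have
\[
(\mu*\Phi)(0,L)=cL^{r-1}+O_{\mu,\Phi}(L^{r-2}).
\]
Here $c=0$, unless $I=J$ and every $\psi_j$ is principal, in which case
\[
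c=\frac{\alpha(X)}{(r-1)!}\Bigl(\int_{\RR^2}\Phi\Bigr)\prod_p(1-p^{-1})^{r+1}\mu_p(\RR^2).
\]
\end{proposition}

\begin{proof}
\emph{Step~1: Reduction to integrals over cones.}
Since $\|p^{-1}[e_j\log p]\|\le p^{-3/4}$, the measures
\[
\nu_p=\mu_p\prod_{j\in I}\Bigl([0]-\frac{\psi_j(p)}{p}[e_j\log p]\Bigr)
\]
satisfy $\|\nu_p-[0]\|\ll p^{-5/4}$.
So $\nu=\prod_p\nu_p$ converges in $\mathcal{M}$.
The norm of $p^{-1}[e_j\log p]$ in $\mathcal{M}^+$ is $p^{-1-\delta\rho_j}$, so Euler's product formula gives, in $\mathcal{M}^+$,
\[
\mu=\nu\prod_{j\in I}Z_j,\qquad Z_j=\sum_{n\ge1}\frac{\psi_j(n)}{n}[e_j\log n].
\]
For $t\ge0$ we have $\sum_{n\le e^t}\psi_j(n)/n=c_jt+\gamma_j+E_j(t)$, with $\gamma_j$ constant and $E_j(t)\ll e^{-t}$.
Here $c_j=\prod_{p\mid N}(1-p^{-1})$ if $\psi_j$ is principal, and $c_j=0$ otherwise.
Let $R_j=\int_0^\infty[te_j]\,dt\in\mathcal{M}^+$.
For $\Psi\in\mathcal{F}$, partial summation gives
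\[
(Z_j*\Psi)(z)=c_j(R_j*\Psi)(z)+\gamma_j\Psi(z)+\int_0^\infty E_j(t)\,(e_j\cdot\nabla\Psi)(z-te_j)\,dt.
\]
The last two terms lie in $\mathcal{F}$, because $\delta|e_j|<1$.
Put $R_{I'}=\prod_{j\in I'}R_j$.
Applying the last identity once for each $j\in I$, we obtain
\begin{equation}
\label{eq:cones}
\mu*\Phi=\sum_{I'\subset I}R_{I'}*\Psi_{I'},\qquad
\Psi_{I'}\in\mathcal{F},\qquad
\Psi_I=\Bigl(\prod_{j\in I}c_j\Bigr)\,\nu*\Phi.
\end{equation}

\emph{Step~2: If $I'\ne J$ and $\Psi\in\mathcal{F}$, then $(R_{I'}*\Psi)(0,L)\ll L^{r-2}$.}
Let $W$ be the span of the $e_j$ with $j\in I'$, and let $d=\dim W$.
For $T>0$, consider the set of $t\in\RR_{\ge0}^{I'}$ with $|(0,L)-\sum_jt_je_j|\le T$.
On this set each $t_j$ is at most $L+T$.
Once the coordinates outside a basis of $W$ are fixed, the other $d$ coordinates lie in a set of diameter $O(T)$.
So the set has volume $O(T^d(L+T)^{|I'|-d})$.
It is empty if $T$ is less than the distance from $(0,L)$ to $W$.

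Integrating against $e^{-\delta T}\,dT$, we see that $(R_{I'}*\Psi)(0,L)$ is $O(L^{|I'|-d})$, and that it decays exponentially in $L$ if $(0,1)\notin W$.
Suppose that $(0,1)\in W$.
If $d=2$, then $|I'|-d\le r-2$ because $I'\neq J$.
If $d=1$, then $u_j=0$ for all $j\in I'$, so $1,2\notin I'$ and again $|I'|-d\le r-2$.

\emph{Step~3: The term $I'=J$.}
Let $\lambda_1,\lambda_2$ be the linear forms dual to the basis $e_1,e_2$ of $\RR^2$, and let $\Delta=u_1\rho_2-u_2\rho_1>0$.
Both $\lambda_1(0,1)=-u_2/\Delta$ and $\lambda_2(0,1)=u_1/\Delta$ are positive.
The measure $R_J$ has density
\[
V(z)=\frac1\Delta\vol\Bigl\{(t_3,\dots,t_{r+1})\in\RR_{\ge0}^{r-1}:\ \sum_{j\ge3}t_j\lambda_i(e_j)\le\lambda_i(z)\text{ for } i=1,2\Bigr\},
\]
where $\RR^0$ has volume $1$.
This function is nonnegative, positively homogeneous of degree $r-1$, and nondecreasing in $\lambda_1(z)$ and $\lambda_2(z)$.
So there is a constant $C$ such that
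\[
V(0,L-C|z|)\le V((0,L)-z)\le V(0,L+C|z|).
\]
Treating $C|z|<L$ and $C|z|\ge L$ separately, we deduce that
\[
V((0,L)-z)=V(0,1)L^{r-1}+O\bigl((1+|z|)^rL^{r-2}\bigr).
\]
Hence $(R_J*\Psi)(0,L)=V(0,1)L^{r-1}\int\Psi+O(L^{r-2})$ for $\Psi\in\mathcal{F}$.

In \eqref{eq:alpha}, replace the variable $t_2$ by $y=\sum_j\rho_jt_j$, so that $dy=(\Delta/u_1)\,dt_2$.
This gives $\alpha(X)=\int_0^\infty e^{-y}V(0,y)\,dy=(r-1)!\,V(0,1)$.
Finally, the term $I'=J$ occurs in \eqref{eq:cones} only if $I=J$, and then $\int\Psi_J=(\prod_jc_j)\,\nu(\RR^2)\int\Phi$.
This yields the stated value of $c$.
\end{proof}

\section{A geometric observation}
\label{sec:geometry}

In this section we prove Proposition~\ref{prop:exception}.
We start from the familiar principle that a torus-invariant valuation is determined by its values on eigenfunctions.

\begin{lemma}
\label{lem:monomial}
Let $j\in J$.
There exist $c\in\QQ$ and an integer $u_j'$ coprime to $u_j$ such that $\ord_{D_j}$ is the monomial valuation in $a$ and $b-c$ with weights $u_j$ and $u_j'$.
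Moreover,
\[
\rho_j=1+u_j-u_j'.
\]
\end{lemma}

\begin{proof}
We work over $\Qbar$ and write $\ord=\ord_{D_j}$.
The connected group $G$ preserves $D_j$, so the substitutions $a\mapsto ta$ preserve $\ord$.
Each term of a polynomial $f=\sum_ia^if_i(b)$ is a linear combination of the polynomials $f(ta,b)$.
Therefore $\ord(f)=\min_i\ord(a^if_i(b))$.

If $\ord(b-c)>0$ for some $c\in\Qbar$, then this $c$ is unique, and it is rational because $\ord$ is Galois invariant.
Otherwise take $c=0$.
Put $u_j'=\ord(b-c)$.
Then for constants $\beta_k$, not all zero,
\[
\ord\Bigl(\sum_k\beta_k(b-c)^k\Bigr)=\min_{\beta_k\ne0}ku_j'.
\]
Indeed, if $u_j'\ne0$ the terms have distinct orders, and if $u_j'=0$ every linear polynomial in $b$ has order $0$.
So $\ord$ is monomial.
Its weights are coprime because its value group is $\ZZ$.

Thus $\ord$ is the order of vanishing along a toric boundary divisor for the torus with coordinates $a$ and $b-c$.
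The invariant bivector $a\partial_a\wedge(b-c)\partial_b$ has a simple zero along every such divisor, and $\sigma$ is $a/(b-c)$ times this bivector.
The formula for $\rho_j$ follows.
\end{proof}

\begin{remark}
It follows that the divisors with $\rho_j=1$ are exactly the \emph{special} divisors of \cite[Definition~1.5]{Wan25}, which Wang identified as the source of the difficulty.
The inequality $\rho_j\le1+u_j-u_j'$ appears in \cite[Proposition~3.1]{Wan25}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:exception}]
Let $\PP^2$ be the usual completion of the $(a,b)$-plane.
By Lemma~\ref{lem:monomial}, each $D_j$ has weights $(-1,-1)$ or $(1,1)$.
In the first case its valuation is that of the line at infinity.
In the second it is that of the exceptional curve above a rational point $(0,c)$.
The first case does occur, since $u_2<0$.

Let $Y$ be the blowup of $\PP^2$ at the points $(0,c)$ that occur, say $s$ in number, and let $E\subset Y$ be the strict transform of the line $a=0$.
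Viewed as valuations, the irreducible curves on $X$ are then exactly the irreducible curves on $Y$ other than $E$, and the same is true over $\Qbar$.

We now use two facts about smooth projective surfaces \cite[Lemma~II.10 and Theorem~II.11]{Bea96}: a birational map whose inverse contracts no curve is a morphism, and a birational morphism is a composite of blowups of points.
They show that the birational map $Y\dashrightarrow X$ is the blowup of one point, with exceptional curve $E$.
Hence $-1=E^2=1-s$, and $s=2$.
Blowing up two rational points of $\PP^2$ and contracting the line through them gives $\PP^1\times\PP^1$.
\end{proof}

\section{Non-archimedean level sets}
\label{sec:nonarch}

In this section and the next, we assume that $\rho_\star\ge2$ for some index $\star\in J$, which we fix.

\begin{definition}
The \emph{complexity} $\kappa(\Omega)$ of a compact open set $\Omega\subset\QQ_p$ is the least $k\ge0$ such that $\mathbf{1}_\Omega=\pm\mathbf{1}_{\Omega_1}\pm\dots\pm\mathbf{1}_{\Omega_k}$ for some balls $\Omega_1,\dots,\Omega_k$.
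\end{definition}

For $a\in\QQ_p^\times$ and $h>0$, put
\[
\Omega_p(a,h)=\{b\in\QQ_p:H_p(a,b)=h\},\qquad
m_p(a,h)=\frac{\vol\Omega_p(a,h)}{|a|_p}.
\]
The set $\Omega_p(a,h)$ is compact and open, and it is empty unless $h$ is one of the countably many values of $H_p$.
By \eqref{eq:invariance} it is a disjoint union of cosets of $Na\ZZ_p$, so
\begin{equation}
\label{eq:trivial}
\kappa(\Omega_p(a,h))\le m_p(a,h)/|N|_p.
\end{equation}
The whole saving comes from the following alternative bound.

\begin{lemma}
\label{lem:complexity}
There is a constant $C_0$ such that $\kappa(\Omega_p(a,p^{\rho_\star}))\le C_0$ for all $p\notin S$ and $a\in\QQ_p^\times$.
\end{lemma}

\begin{proof}
First let $P\in\QQ_p[b]$ have degree $d\ge1$, and let $\epsilon>0$.
We claim that $\{b\in\QQ_p:|P(b)|_p\le\epsilon\}$ is a union of at most $d$ balls.
Write $P=\beta\prod_i(b-\theta_i)$ over $\overline{\QQ}_p$, and put
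\[
\phi_i(t)=|\beta|_p\prod_{l=1}^d\max(t,|\theta_i-\theta_l|_p)\qquad(t\ge0).
\]
The function $\phi_i$ increases strictly and continuously from $0$ to $\infty$.
By the ultrametric inequality, $|P(b)|_p\le\phi_i(|b-\theta_i|_p)$, with equality when $\theta_i$ is a root nearest to $b$.
So our set is the union of the $d$ sets $\{b\in\QQ_p:|b-\theta_i|_p\le\phi_i^{-1}(\epsilon)\}$.
Each of these is empty or a ball, which proves the claim.

If $H_p(g)=p^{\rho_\star}$, then every $k_j(g)$ is at most $\rho_\star$, by \eqref{eq:contact}.
So by \eqref{eq:PQ}, the set $\Omega_p(a,p^{\rho_\star})$ is the union, over the integers $l$ with $|l|\le\rho_\star\sum_j|n_j|$, of the sets
\[
\Bigl\{b\in\QQ_p:\ \max_i|Q_i(a,b)|_p=p^l,\ \ \max_i|P_i(a,b)|_p=p^{l+\rho_\star}\Bigr\}.
\]
It is thus a Boolean combination of $O(1)$ sets $\{|P(b)|_p\le\epsilon\}$ with $\deg P=O(1)$.
By the claim, it is a Boolean combination of $O(1)$ balls.
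Its indicator function is therefore a signed sum of $O(1)$ products of indicators of balls, plus a constant.
Each product is zero or the indicator of a ball, and the constant vanishes because $\Omega_p(a,p^{\rho_\star})$ is bounded.
\end{proof}

Define
\[
m_p'(a,h)=
\begin{cases}
C_0&\text{if } p\notin S,\ \ord_p(a)=u_\star,\text{ and } h=p^{\rho_\star},\\
m_p(a,h)&\text{otherwise}.
\end{cases}
\]
By \eqref{eq:trivial} and Lemma~\ref{lem:complexity}, for all $p$, $a$, $h$ we have
\begin{equation}
\label{eq:majorant}
\kappa(\Omega_p(a,h))\le m_p'(a,h)/|N|_p.
\end{equation}
From now on $f=(f_p)_p$ denotes either of the families $m$ and $m'$.
If $p\notin S$, then $f_p(a,1)$ is the indicator function of $\ZZ_p^\times$.
Given a unitary character $\chi_p$ of $\QQ_p^\times$, define a discrete measure on $\RR^2$ by
\[
\mu_p^{f,\chi}=\sum_h\int_{\QQ_p^\times}\frac{f_p(a,h)}{h}\,\chi_p(a)\,\bigl[(-\log|a|_p,\log h)\bigr]\,d^\times a.
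\]
By \eqref{eq:tamagawa}, $\mu_p^{m,\chi}$ is the image under $\ell_p$ of $(1-p^{-1})^{-1}\chi_p(a)\,d\tau_p$.
So by Lemma~\ref{lem:moment} it lies in $\mathcal{M}$, and hence so does $\mu_p^{m',\chi}$.
Moreover,
\begin{equation}
\label{eq:mass}
\mu_p^{m,1}(\RR^2)=(1-p^{-1})^{-1}\tau_p(X(\QQ_p)).
\end{equation}

\begin{lemma}
\label{lem:local}
Put $I=J$ if $f=m$, and $I=\{j\in J:e_j\ne e_\star\}$ if $f=m'$.
If $p\notin S$ and $\chi_p$ is trivial on $\ZZ_p^\times$, then
\[
\Bigl\|\mu_p^{f,\chi}-[0]-\sum_{j\in I}\frac{\chi_p(p)^{u_j}}{p}[e_j\log p]\Bigr\|\ll p^{-5/4}.
\]
\end{lemma}

\begin{proof}
Suppose first that $f=m$.
The set $\ZZ_p^\times\times\ZZ_p$ contributes exactly $[0]$.
The other points of $G(\QQ_p)$ reduce to the boundary modulo $p$.
In \'etale coordinates, each residue disc of $\mathscr{X}(\ZZ_p)$ is $(p\ZZ_p)^2$, with $d\tau_p=dx_1\,dx_2$.

The boundary modulo $p$ has $O(1)$ singular points.
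By the Lang--Weil estimate \cite{LW54}, the geometrically integral curve $\mathscr{D}_j\bmod p$ has $p+O(p^{1/2})$ points over $\FF_p$.
At such a point, if the boundary is smooth there, we may take $x_1$ to be an equation of $\mathscr{D}_j$.
The part of the disc where $\ord_p(x_1)=1$ has measure $(1-p^{-1})p^{-2}$, and on it $\ell_p=e_j\log p$ and $\chi_p(a)=\chi_p(p)^{u_j}$, by \eqref{eq:contact}.
Together these parts contribute
\[
\sum_{j\in J}\chi_p(p)^{u_j}\bigl(p^{-1}+O(p^{-3/2})\bigr)[e_j\log p],
\]
where the error has norm $O(p^{-5/4})$.
What remains of $G(\QQ_p)$ has measure $O(p\cdot p^{-3}+p^{-2})=O(p^{-2})$.
By H\"older's inequality and Lemma~\ref{lem:moment}, its contribution has norm $O((p^{-2})^{3/4})$.
This proves the lemma for $m$.

To pass to $m'$, delete the atom at $e_\star\log p$ from each measure in the estimate just proved.
This operation is linear and does not increase norms.
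Then insert the atom of $\mu_p^{m',\chi}$ at that point.
Its norm is at most $C_0p^{-\rho_\star+1/4}\le C_0p^{-7/4}$, because $\rho_\star\ge2$.
\end{proof}

\section{Archimedean estimates and summation}
\label{sec:arch}

\begin{lemma}
\label{lem:progressions}
Let $\Omega_p\subset\QQ_p$ be compact open sets, equal to $\ZZ_p$ for almost all $p$.
For every $\varphi\in C_c^1(\RR)$,
\[
\Bigl|\sum_{b\in\QQ\cap\prod_p\Omega_p}\varphi(b)-\prod_p\vol(\Omega_p)\int_\RR\varphi\Bigr|
\le\prod_p\kappa(\Omega_p)\int_\RR|\varphi'|.
\]
\end{lemma}

\begin{proof}
The difference on the left is linear in each $\mathbf{1}_{\Omega_p}$, so we may assume that every $\Omega_p$ is a ball.
By the Chinese remainder theorem, $b$ then runs over a progression $b_0+q\ZZ$, where $q^{-1}=\prod_p\vol(\Omega_p)$.
Now sum the inequalities $|\varphi(b)-q^{-1}\int_b^{b+q}\varphi|\le\int_b^{b+q}|\varphi'|$.
\end{proof}

For the rest of this section, let $w\in C_c^\infty(\RR)$ be nonnegative.
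Let $\mathbf{h}=(h_p)_p$ run over the sequences in which each $h_p$ is a value of $H_p$ and almost all $h_p$ equal $1$.
Write $h=\prod_ph_p$.
For an idele $a=(a_v)_v$, put
\[
F_{f,w}(a)=\sum_{\mathbf{h}}\prod_pf_p(a_p,h_p)\int_\RR w\Bigl(\frac{hH_\infty(a_\infty,b)}{B}\Bigr)\frac{db}{|a_\infty|},
\qquad
\Sigma(f,w)=\sum_{a\in\QQ^\times}F_{f,w}(a).
\]
All terms here are nonnegative, and Proposition~\ref{prop:evaluation} will show that the sums are finite.

\begin{proposition}
\label{prop:comparison}
Let $w_1\in C_c^\infty(\RR)$ satisfy $w_1(t)\ge|tw'(t)|$ for all $t$.
Then
\[
\sum_{g\in G(\QQ)}w\Bigl(\frac{\mathsf{H}(g)}{B}\Bigr)=\Sigma(m,w)+O\bigl(\Sigma(m',w_1)\bigr).
\]
\end{proposition}

\begin{proof}
Sort the points $g=(a,b)$ according to $a$ and $\mathbf{h}=(H_p(g))_p$.
For each pair $(a,\mathbf{h})$, apply Lemma~\ref{lem:progressions} with $\Omega_p=\Omega_p(a,h_p)$ and $\varphi(b)=w(hH_\infty(a,b)/B)$.
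The product formula and \eqref{eq:majorant} give
\[
\prod_p\vol(\Omega_p)=\frac1{|a|_\infty}\prod_pm_p(a,h_p),\qquad
\prod_p\kappa(\Omega_p)\le N\prod_pm_p'(a,h_p).
\]
Since $a\partial_b\log H_\infty$ is bounded (Lemma~\ref{lem:invariance}), we have $\varphi'(b)\ll|a|_\infty^{-1}w_1(hH_\infty(a,b)/B)$, uniformly in $a$, $b$, $\mathbf{h}$ and $B$.
Summing over $(a,\mathbf{h})$ completes the proof.
\end{proof}

It remains to evaluate $\Sigma(f,w)$.
The real place enters through the two functions
\[
\Phi_\pm(x,y)=e^{x-y}\int_\RR w\bigl(e^{-y}H_\infty(\pm e^{-x},b)\bigr)\,db.
\]

\begin{lemma}
\label{lem:real}
We have $\Phi_\pm\in\mathcal{F}$ and $\int_{\RR^2}(\Phi_++\Phi_-)=\tau_\infty(X(\RR))\int_0^\infty w(t)\,dt$.
\end{lemma}

\begin{proof}
Substitute $a=\pm e^{-x}$ and $t=e^{-y}H_\infty(a,b)$.
By \eqref{eq:tamagawa},
\[
e^{x-y}\,dx\,dy\,db=d\tau_\infty(a,b)\,dt,\qquad (x,y)=\ell_\infty(a,b)-(0,\log t).
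\]
This gives the integral formula.

The integrand defining $\Phi_\pm$ has compact support in $b$, locally uniformly in $(x,y)$, so we may differentiate under the integral sign.
By Lemma~\ref{lem:invariance}, each derivative of positive order of $\log t$ with respect to $(x,y)$ is bounded.
Let $w$ be supported in $[-T,T]$.
Then every partial derivative $\partial^\beta\Phi_\pm$ is $O_\beta(e^{x-y}\int_\RR\mathbf{1}_{t\le T}\,db)$.
So by Lemma~\ref{lem:moment},
\[
\int_{\RR^2}e^{\delta|z|}\,|\partial^\beta\Phi_\pm(z)|\,dz
\ll_\beta\int_{G(\RR)}e^{\delta|\ell_\infty|}\,d\tau_\infty\int_0^Te^{\delta|\log t|}\,dt<\infty.
\]
On a unit square, a smooth function $\Psi$ is bounded by the integral of $|\Psi|+|\partial_x\Psi|+|\partial_y\Psi|+|\partial_x\partial_y\Psi|$ over that square.
Hence $\partial^\beta\Phi_\pm(z)\ll_\beta e^{-\delta|z|}$.
\end{proof}

\begin{proposition}
\label{prop:evaluation}
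Let $B\ge2$ and $L=\log B$.
Then
\[
\Sigma(m,w)=\mathcal{A}_{X,\mathsf{H}}\,BL^{r-1}\int_0^\infty w(t)\,dt+O(BL^{r-2}),
\qquad
\Sigma(m',w)\ll BL^{r-2}.
\]
\end{proposition}

\begin{proof}
The idele group is the direct product $\QQ^\times\times\RR_{>0}\times\widehat{\ZZ}^\times$.
Each Dirichlet character $\psi$ modulo $N$ is a character of the last factor, and we extend it trivially on the other two to a character $\chi=\prod_v\chi_v$.
For $p\notin S$, the component $\chi_p$ is trivial on $\ZZ_p^\times$, and $\chi_p(p)=\psi(p)^{-1}$.
By Lemma~\ref{lem:local}, the measures $\mu_p^{f,\chi}$ satisfy \eqref{eq:euler-hyp} with $\psi_j=\psi^{-u_j}$.
Let $\mu^{f,\chi}$ be their product.

By \eqref{eq:invariance}, $F_{f,w}$ is invariant under the elements of $\widehat{\ZZ}^\times$ congruent to $1$ modulo $N$.
Orthogonality of characters therefore gives
\[
\Sigma(f,w)=\sum_\chi\sum_{q\in\QQ^\times}\int_{\widehat{\ZZ}^\times}F_{f,w}(qu)\,\chi(qu)\,d^\times u.
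\]
The finite part of the idele $a=qu$ takes each possible value twice, and its real component is $a_\infty=\pm\prod_p|a_p|_p^{-1}$.
For given $a$ and $\mathbf{h}$, put
\[
z=\sum_p(-\log|a_p|_p,\log h_p)=(\log|a_\infty|,\log h).
\]
Then the integral in the definition of $F_{f,w}(a)$ equals $(B/h)\,\Phi_\pm((0,L)-z)$, where $\pm$ is the sign of $a_\infty$.
By the definition of $\mu_p^{f,\chi}$, it follows that
\begin{equation}
\label{eq:convolution}
\Sigma(f,w)=B\sum_\chi\sum_\pm\chi_\infty(\pm1)\,(\mu^{f,\chi}*\Phi_\pm)(0,L).
\end{equation}
To justify this fully, first impose $h_p=1$ for all $p>P$, where $P$ is large.
This gives \eqref{eq:convolution} with the partial products $\prod_{p\le P}\mu_p^{f,\chi}$ on the right, and with all sums and integrals absolutely convergent.
Then let $P\to\infty$, using monotone convergence on the left and convergence in $\mathcal{M}^+$ on the right.

Now apply Proposition~\ref{prop:euler} to each term of \eqref{eq:convolution}, as Lemma~\ref{lem:real} allows.
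If $f=m'$, then $I\ne J$, so $c=0$ in every term.
If $f=m$, then by \eqref{eq:gcd} the characters $\psi^{-u_j}$ are all principal only when $\chi=1$.
By \eqref{eq:mass}, Lemma~\ref{lem:real} and \eqref{eq:peyre}, the two constants $c$ with $\chi=1$ add up to $\mathcal{A}_{X,\mathsf{H}}\int_0^\infty w(t)\,dt$.
\end{proof}

\section{Last reductions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $w\in C_c^\infty(\RR)$ is a linear combination of nonnegative functions in $C_c^\infty(\RR)$.
So if some $\rho_j\ge2$, then \eqref{eq:smooth} follows from Propositions~\ref{prop:comparison} and~\ref{prop:evaluation}.

Otherwise $X=\PP^1\times\PP^1$, by Proposition~\ref{prop:exception}.
Then $r=2$, and the error allowed in \eqref{eq:smooth} is $O(B)$.
We have $\mathsf{H}(x_1,x_2)\gg\mathscr{H}(x_1)^2\mathscr{H}(x_2)^2$, where $\mathscr{H}$ is the usual height on $\PP^1$.
Every irreducible curve in $X$ is finite over one of the two factors, so it has $O(B)$ rational points of height $O(B)$.
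Thus the truth of \eqref{eq:smooth} is unaffected if $G$ is replaced by another dense open subset of $X$.

We may therefore use the embedding $(a,b)\mapsto(x_1,x_2)=(a,b/a)$, which is \cite[Example~7.1]{Wan25}.
It is equivariant for the action
\[
(x_1,x_2)(a',b')=\bigl(x_1a',\,(x_2+b')/a'\bigr).
\]
For this embedding $\sigma=x_1\partial_{x_1}\wedge\partial_{x_2}$, which has a double zero along $x_2=\infty$.
Peyre's constant does not depend on the embedding, so the case already treated gives \eqref{eq:smooth}.

Finally, \eqref{eq:sharp} follows by applying \eqref{eq:smooth} to weights $w_-\le\mathbf{1}_{[0,1]}\le w_+$ whose integrals over $(0,\infty)$ are arbitrarily close to $1$.
\end{proof}

\section{Examples}

The first example shows the saving explicitly, and the second shows that the exception in Proposition~\ref{prop:exception} does occur.

\begin{example}
Let $X$ be the blowup of $\PP^2$ at distinct rational points $(a,b)=(0,c_1),\dots,(0,c_s)$, as in \cite[Example~7.4]{Wan25}.
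The vector $e_j$ is $(-1,1)$ for the line at infinity, $(1,1)$ for each exceptional curve, and $(1,2)$ for the strict transform of $a=0$.
For large $p$ and $\ord_p(a)=1$, we have
\[
\Omega_p(a,p^2)=\ZZ_p\setminus\bigcup_{i=1}^s(c_i+p\ZZ_p).
\]
So $m_p(a,p^2)=p-s$, while $\kappa(\Omega_p(a,p^2))\le s+1$.
Here Lemma~\ref{lem:progressions} is the sieve of Eratosthenes and Legendre.
\end{example}

\begin{example}
Embed $G$ in $\PP^1\times\PP^1$ by $(x_1,x_2)=(b/a,(b-1)/a)$, so that $G$ acts in the same way on both factors.
Then $\sigma=(x_2-x_1)\,\partial_{x_1}\wedge\partial_{x_2}$.
Its divisor is the sum of the diagonal and the two fibers through $(\infty,\infty)$, so all three $\rho_j$ equal $1$.
\end{example}

\end{document}
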